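# Sharp Liouville theorems for parabolic and elliptic equations with a single period

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossi proved that bounded entire solutions of a linear parabolic equation with bounded coefficients and $c\le0$ inherit any one period of the equation. We prove an optimal local estimate for differences of every order along that period, with measurable coefficients. As a consequence, boundedness of the solution can be replaced by subexponential growth together with sublinear growth along the period. Both conditions are sharp. The drift may also be unbounded. For a spatial period $z$ and ellipticity constant $\lambda$, Rossi's conclusion holds if $\limsup |b(X)|/\log|X|<2\lambda/|z|$, and it can fail at equality. Finally, we treat the Robin problem in domains periodic in only one direction, which Rossi left open.

## 1. Introduction

Write $X=(x,t)\in\mathbb R^N\times\mathbb R$. Let $\Omega=G\times\mathbb R$, where $G\subset\mathbb R^N$ is any nonempty open set. The main case is $G=\mathbb R^N$. Consider
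$$Pu=\partial_tu-a_{ij}(X)\partial_{ij}u-b(X)\cdot\nabla u-c(X)u .$$
The coefficients are real and measurable, $a$ is symmetric, and
$$0<\lambda I\le a\le\Lambda I,\qquad b\text{ is bounded on bounded sets},\qquad c\le0 .$$
We study
$$Pu=f\ \text{ a.e. in }\Omega,\qquad u=g\ \text{ on }\partial\Omega, \tag{1}$$
for $u\in C(\overline\Omega)\cap W^{2,1}_{N+1,\mathrm{loc}}(\Omega)$. The problem is *homogeneous* if $f=0$ and $g=0$. Elliptic equations are included as the time-independent case.

A *period* is a vector $Z=(z,\tau)\ne0$ such that translation by $Z$ preserves $\Omega,a,b,c,f,g$. Replacing $Z$ by $-Z$, we assume $\tau\le0$. Put
$$Du(X)=u(X+Z)-u(X),\qquad Q_R(x,t)=\{(y,s)\in\overline\Omega:\ |y-x|\le R,\ t-R\le s\le t\}.$$

### Previous results

Rossi [R, Theorem 1.1] proved that **bounded** solutions in $\mathbb R^{N+1}$ are $Z$-periodic when $Z$ is parallel to a coordinate axis, the coefficients are bounded, and $a,b$ are uniformly continuous. He proved the same for the Dirichlet problem in uniformly smooth domains. For the Robin problem he needed a domain periodic in all directions [R, §5.2]. Related invariance results for bounded or positive solutions belong to Choquet–Deny theory; see Lin and Pinchover [LP].

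The structure theorems I know for unbounded, sign-changing solutions of periodic equations assume a **compact period cell**:

- Avellaneda–Lin [AL] and Moser–Struwe [MS] showed that polynomially growing solutions of $\operatorname{div}(a\nabla u)=0$ are polynomials with periodic coefficients. Li and Wang [LW] treated $a_{ij}\partial_{ij}u=0$ with measurable $a$.
- Kuchment and Pinchover [KP1, KP2] treated general periodic elliptic operators and abelian covers of compact manifolds. Ballmann and Polymerakis [BP] treated symmetric diffusions with cocompact, virtually nilpotent symmetry groups.
- Armstrong, Kuusi and Smart [AKS] proved large-scale analyticity for $\operatorname{div}(a\nabla u)=0$ and classified solutions of slow exponential growth.
- Quadratically growing solutions of fully nonlinear periodic equations are studied in [LL, Lia].

For a general operator with a single period, Rossi's theorem is the best result I know. To my knowledge, Theorems 1–4 below are new even for elliptic equations with smooth coefficients.

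### New results

**Theorem 1 (local estimate).** Let $\rho=2|Z|+2$ and $B\ge2$. Suppose that $u$ solves the homogeneous problem near $Q_R(X)$, and that $|b|\le B$ on $Q_R(X)$. Then, for every integer $1\le k\le R/\rho$,
$$|D^ku(X)|\le\Big(\frac{Kk}{R}\Big)^{k/2}\sup_{Q_R(X)}|u|. \tag{2}$$
With $C=C(N,\lambda,\Lambda,Z)$, one can take
$$K=e^{CB^2}\ \text{ in general},\qquad K=\exp\Big(\frac{|z|}{2\lambda}B+C\sqrt B\log B\Big)\ \text{ if }\tau=0. \tag{3}$$

Call $u$ *subexponential* if $|u(X)|\le M_\varepsilon e^{\varepsilon|X|}$ for every $\varepsilon>0$.

**Theorem 2 (optimal growth of the solution).** Let $b$ be bounded and let $u$ be a subexponential solution of (1). For each $X\in\overline\Omega$, the sequence $n\mapsto u(X+nZ)$, $n\in\mathbb Z$, extends to an entire function of exponential type zero. If this sequence is $o(|n|^{m+1})$ as $|n|\to\infty$ for an integer $m\ge0$, it is a polynomial of degree at most $m$.

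In particular, **if $u(X+nZ)=o(|n|)$ for each $X$, then $u$ is $Z$-periodic.** No uniformity in $X$ is required.

**Theorem 3 (optimal growth of the drift).** There is $\beta_*=\beta_*(N,\lambda,\Lambda,Z)>0$ such that the following holds.

(i) Assume either that
$$\tau=0\ \text{ and }\ \limsup_{|X|\to\infty}\frac{|b(X)|}{\log|X|}<\frac{2\lambda}{|z|},\qquad\text{or that}\qquad \limsup_{|X|\to\infty}\frac{|b(X)|}{\sqrt{\log|X|}}<\beta_* .$$
If $u$ solves (1) and has polynomial growth, then $n\mapsto u(X+nZ)$ is a polynomial for every $X$. In particular, every solution with $u=o(|X|)$ is $Z$-periodic.

(ii) For $N\ge2$ and $z\ne0$, there is a smooth $z$-periodic field $b(x)$ with $\limsup|b|/\log|x|=2\lambda/|z|$ such that $\lambda\Delta u+b\cdot\nabla u=0$ has a bounded solution in $\mathbb R^N$ that is not $z$-periodic.

(iii) For $N\ge1$ and $Z=(0,\tau)$, there is a smooth $Z$-periodic field $b=O(\sqrt{\log|X|})$ such that $\partial_tu=\lambda\Delta u+b\cdot\nabla u$ has a bounded entire solution that is not $Z$-periodic.

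Thus the threshold is exact for spatial periods. For time periods we determine its order, but not the best constant.

Now replace the Dirichlet condition in (1) by
$$\alpha u+\beta\cdot\nabla u=g\quad\text{on }\partial\Omega. \tag{4}$$
Here $\alpha\ge0$ and $\beta$ are $Z$-periodic, $\beta$ is bounded, and $\inf\beta\cdot\nu>0$ for the outer normal $\nu$. Solutions are also required to satisfy $\nabla u\in C(\overline\Omega)$. We assume that $G$ is uniformly $C^2$. What we use is that, for some $r_0>0$, the interior ball condition holds with radius $2r_0$, and $d=\operatorname{dist}(\cdot,\partial G)$ is $C^2$ with bounded Hessian on $\{x\in\overline G:d(x)<2r_0\}$. Let $\operatorname{dist}_G$ denote the path distance in $G$.

**Theorem 4 (Robin problem).** Let $b$ be bounded and suppose that
$$\sup_{x\in G}\operatorname{dist}_G(x,x+z)<\infty. \tag{5}$$
Then (2) holds under the boundary condition (4), with $\rho,K$ independent of $u,X,R,k$, and so does Theorem 2. Without (5), bounded solutions need not be periodic, even for a constant-coefficient Neumann problem in a connected, uniformly smooth planar domain.

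Condition (5) holds by compactness in Rossi's fully periodic domains. It also holds, for example, in the epigraph of any $z$-periodic Lipschitz function.

**Sharpness of Theorems 1 and 2.** Take $N=2$ and $Z=(e_1,0)$. The harmonic function $x_1$ shows that $o(|n|)$ cannot be replaced by $O(|n|)$. The harmonic functions $e^{\varepsilon x_2}\cos\varepsilon x_1$ show that no exponential growth rate is admissible.

For (2), let $\xi=\sqrt{k/R}\le1$ and let $\mu>0$ solve $\mu^2+\mu=\xi^2$. Then $u=e^{-\mu x_2}\cos(\xi x_1+\phi)$ solves $\Delta u-\partial_2u=0$, and $\sup_{Q_R(0)}|u|\le e^k$. For a suitable phase $\phi$,
$$|D^ku(0)|=(2\sin(\xi/2))^k\ge(k/4R)^{k/2}.$$
So the dependence on both $k$ and $R$ is optimal, up to the value of $K$.

**The sign of $c$.** Let $G=\mathbb R^N$ and let $c$ have any sign. Suppose $\varphi\in W^{2,1}_{N+1,\mathrm{loc}}$ is positive and $Z$-periodic, with $P\varphi\ge0$ and $\nabla\varphi/\varphi$ bounded. Then $u/\varphi$ solves an equation with drift $b+2a\nabla\varphi/\varphi$ and zero-order coefficient $-P\varphi/\varphi\le0$, so our results apply to it. Taking the periodic principal eigenfunction for $\varphi$ extends [R, Theorem 1.3(i)] to the growth class of Theorem 2.

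**Method and credit.** The key step is a finite-difference version of Bernstein's device of adding a multiple of $u^2$, combined with the weak Harnack inequality. Taking repeated differences along periods is a familiar idea [MS, AKS]. The square-root rate is familiar from quantitative forms of the zero–two law [OS]. The examples in Theorem 3 use slowly deepening traps, as in simulated annealing [H].

## 2. A two-point property implies the estimate

Let $\rho\ge|Z|$ and $H\ge1$. A continuous function $v$ on $Q_\rho(X_0)$ has the **two-point property at $X_0$**, with constants $(\rho,H)$, if the following holds. Whenever $\delta>0$,
$$v\le v(X_0)+\delta\ \text{ on }Q_\rho(X_0),\qquad\text{and}\qquad v(X_0)>H\delta, \tag{6}$$
there is $Y$ such that $Y,Y+Z\in Q_\rho(X_0)$ and
$$\min\{v(Y),v(Y+Z)\}\ge v(X_0)-H\delta .$$

**Proposition 5.** Let $R\ge\rho$ and $u\in C(Q_R(X))$. Suppose that every linear combination of $u$ and $Du$ has the two-point property at every point of $Q_{R-2\rho}(X)$. Then
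$$|Du(X)|^2\le2^{13}\,\frac{\rho H}{R}\,\sup_{Q_R(X)}u^2 .$$

*Proof.* Normalize so that $\sup|u|=1$. Then $|Du|\le2$ on $Q_{R-\rho}(X)$.

*Claim.* Let $\mu=|Du(X_1)|>0$ and $L=2^{11}\rho H/\mu^2$. If $Q_{2L}(X_1)\subset Q_{R-2\rho}(X)$, then $|Du|>2\mu$ somewhere in $Q_{2L}(X_1)$.

Suppose not. Changing the sign of $u$, assume $Du(X_1)=\mu$. Let $\omega(y,s)=\max\{|y-x_1|,\,t_1-s\}$, and let $X_0$ maximize
$$\Psi=Du+\frac\mu2u^2-\frac{2\mu}L\,\omega$$
on the compact set $Q_{2L}(X_1)$. From $\Psi(X_0)\ge\Psi(X_1)\ge\mu$ we obtain
$$Du(X_0)\ge\mu/2,\qquad \omega(X_0)\le3L/4 .$$
Since $\rho\le L$, we have $Q_\rho(X_0)\subset Q_{2L}(X_1)$. Set
$$u_0=u(X_0),\qquad v=Du+\mu u_0u,\qquad\delta=\frac{2\mu\rho}L .$$
Then $H\delta=\mu^3/2^{10}\le\mu/256$. On $Q_\rho(X_0)$ we have $\omega\le\omega(X_0)+\rho$, so $\Psi\le\Psi(X_0)$ gives
$$v+\frac\mu2(u-u_0)^2\le v(X_0)+\delta\quad\text{on }Q_\rho(X_0). \tag{7}$$
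Also $v(X_0)\ge\mu/2>H\delta$. Hence (6) holds, and the two-point property provides a point $Y$.

At both $Y$ and $Y+Z$, inequality (7) gives $\frac\mu2(u-u_0)^2\le2H\delta$, that is, $|u-u_0|\le\mu/16$. In particular $|Du(Y)|\le\mu/8$. Therefore
$$\frac\mu2\le Du(X_0)=v(X_0)-\mu u_0^2\le Du(Y)+\mu u_0\big(u(Y)-u_0\big)+H\delta\le\frac\mu8+\frac\mu8+\frac\mu{256}.$$
This contradiction proves the claim.

Now let $\mu_0=|Du(X)|$ and suppose $\mu_0^2>2^{13}\rho H/R$. Then $R>2^{11}\rho$. Apply the claim repeatedly, starting at $X$. The radii used add up to at most
$$\sum_{j\ge0}\frac{2^{12}\rho H}{4^j\mu_0^2}<\frac23R\le R-2\rho .$$
So the process never stops, and it produces points where $|Du|\ge2^j\mu_0$ for every $j$. This contradicts $|Du|\le2$. ∎

## 3. Proof of Theorem 1

Let $P_0=\partial_t-a_{ij}\partial_{ij}-b\cdot\nabla$. A *supersolution* on a closed cylinder is a continuous function $h$, of class $W^{2,1}_{N+1,\mathrm{loc}}$ in the interior, with $P_0h\ge0$. Subsolutions are defined likewise.

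For $W=(w,s)$ and $r>0$, put
$$\mathcal C_r(W)=\{|x-w|<r\}\times(s-r^2,s),\qquad W'=W+(0,4r^2).$$
With $r$ fixed, say that $h$ is *$M$-large at $W$* if $h\ge M$ on at least half of $\mathcal C_r(W)$, in measure.

We use two standard facts for measurable coefficients; see [KS] and [Lie, Chapter VII].

**Comparison principle.** On a bounded cylinder where $b$ is bounded, a supersolution that is nonnegative on the parabolic boundary is nonnegative.

**Growth lemma** (a consequence of the weak Harnack inequality). There is $\theta=\theta(N,\lambda,\Lambda)\in(0,1)$ with the following property. Let $h\ge0$ be a supersolution on $\overline{\mathcal C_{4r}(W')}$, where $r|b|\le1$. If $h$ is $M$-large at $W$, then $h\ge\theta M$ on $\overline{\mathcal C_r(W')}$.

**Lemma 6 (chaining).** Given $L_0\ge1$, there are $r_*(N,L_0)\in(0,1/4]$ and $C=C(N,\lambda,\Lambda,L_0)$ with the following property. Let $\Gamma$ be a curve of length at most $L_0$ from $w$ to $x_0$. Let $1\le T\le L_0$ and $r\le r_*$. Suppose that $h\ge0$ is a supersolution, and $r|b|\le1$, on
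$$\{\operatorname{dist}(x,\Gamma)\le4r\}\times[t_0-T-1,t_0].$$
If $h$ is $M$-large at $(w,t_0-T)$, then $h(x_0,t_0)\ge e^{-C/r^2}M$.

*Proof.* Let $n=\lceil(T-4r^2)/4r^2\rceil$, which is comparable to $r^{-2}$. Choose points $W_0=(w,t_0-T),\dots,W_n=(x_0,t_0-4r^2)$, equally spaced in time and along $\Gamma$. Then $W_{i+1}$ differs from $W_i'$ by $O(r^2)$ in space and $O(r^4)$ in time. For small $r$, the cylinder $\mathcal C_r(W_i')$ therefore covers at least half of $\mathcal C_r(W_{i+1})$. By induction and the growth lemma, $h$ is $\theta^iM$-large at $W_i$. One more application gives $h(x_0,t_0)\ge\theta^{n+1}M$. ∎

**Proposition 7.** Let $\rho=2|Z|+2$ and $B\ge2$. Suppose $v$ solves the homogeneous problem near $Q_\rho(X_0)$, and $|b|\le B$ on $Q_\rho(X_0)$. Then $v$ has the two-point property at $X_0$, with $H$ of the form (3).

*Proof.* Translate so that $X_0=0$, and assume (6), with $H$ to be chosen. Outside $\Omega$, put $v^+=0$, $a=\lambda I$ and $b=0$. On the full cylinder $\{|x|\le\rho\}\times[-\rho,0]$ define
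$$h=v(0)+\delta-v^+ .$$
Then $h\ge0$ and $h(0)=\delta$.

*Step 1: $h$ can be treated as a supersolution.* Choose smooth, convex, nondecreasing functions $\Phi_j$ that vanish on $(-\infty,1/j]$ and satisfy $s^+-2/j\le\Phi_j(s)\le s^+$. The parabolic Sobolev embedding gives $|\nabla v|^2\in L^{N+1}_{\mathrm{loc}}$. Since $\Phi_j(v)$ vanishes near $\partial\Omega$, its extension by zero is in $W^{2,1}_{N+1,\mathrm{loc}}$. Moreover,
$$P_0\Phi_j(v)=\Phi_j'(v)\,cv-\Phi_j''(v)\,a\nabla v\cdot\nabla v\le0 .$$
Thus $h$ is a uniform limit of supersolutions $h_j\ge h$. The lower bounds given by comparison, the growth lemma and Lemma 6 all pass to $h$.

*Step 2: reduction.* It suffices to find $r$, $W$ and $H_0\ge1$ such that $\mathcal C_r(W)$ and $\mathcal C_r(W+Z)$ lie in the full cylinder and
$$h\text{ is $M$-large at }W\text{ or at }W+Z\quad\Longrightarrow\quad \delta\ge M/H_0. \tag{8}$$
Indeed, take $H=2H_0$ and $M=H\delta$. By (8), the set $\{h<H\delta\}$ fills more than half of each of the two cylinders. So some $Y\in\mathcal C_r(W)$ satisfies $h(Y)<H\delta$ and $h(Y+Z)<H\delta$. At both points $v^+>v(0)-H\delta>0$. Hence both lie in $\Omega$, and $v=v^+$ there.

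*Step 3: general periods.* Take $W=(0,-1)$, $L_0=1+|Z|$ and $r=r_*/B$. Lemma 6, applied along straight segments, gives (8) with $H_0=e^{CB^2}$.

*Step 4: spatial periods.* Let $\tau=0$. By Step 3 we may assume that $B$ is large. Put
$$l=\frac{|z|}2,\qquad r=\frac1B,\qquad s_0=B^{-4},\qquad s_1=\frac lB,\qquad W=\Big(-\frac z2,\ s_0-s_1-4r^2\Big).$$
Suppose $h$ is $M$-large at $W$ or at $W+Z$. Let $w=\mp z/2$ be the spatial component of that point, and use the coordinates $\xi=x-w$, $s=t+s_1$. The growth lemma gives
$$h\ge\theta M\quad\text{for }|\xi|\le r,\ s=s_0 .$$

On $\mathcal D=\{|\xi|\le2l,\ s_0\le s\le s_1\}$ define $\langle\xi\rangle=(|\xi|^2+1/B)^{1/2}$ and
$$S=\frac{|\xi|^2}{4\lambda s}+\frac{B\langle\xi\rangle}{2\lambda}+\frac{B^2s}{4\lambda}+A\log\frac s{s_0},\qquad A=\frac{\sqrt B+N\Lambda(1+l\sqrt B)}{2\lambda}.$$
We check that $e^{-S}$ is a subsolution. First,
$$-e^SP_0e^{-S}\ge\partial_sS+\lambda|\nabla S|^2-B|\nabla S|-a_{ij}\partial_{ij}S .$$
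Let $\eta=1-|\xi|/\langle\xi\rangle$. Then $0\le|\xi|\eta\le B^{-1/2}$ and $2\lambda|\nabla S|-B=|\xi|/s-B\eta$. Hence
$$\partial_sS+\lambda|\nabla S|^2-B|\nabla S|=\frac As+\frac1{4\lambda}\Big[\Big(\frac{|\xi|}s-B\eta\Big)^2-\frac{|\xi|^2}{s^2}\Big]\ge\frac1s\Big(A-\frac{\sqrt B}{2\lambda}\Big).$$
Since $s\le l/B$, we also have
$$a_{ij}\partial_{ij}S\le\frac{N\Lambda}{2\lambda}\Big(\frac1s+B^{3/2}\Big)\le\frac{N\Lambda(1+l\sqrt B)}{2\lambda s}.$$
By the choice of $A$, it follows that $P_0e^{-S}\le0$.

Next, $S\ge(|\xi|+Bs)^2/(4\lambda s)\ge B|\xi|/\lambda\ge0$. So $S\ge2Bl/\lambda$ on the lateral boundary of $\mathcal D$. On $\{s=s_0,\ |\xi|\ge r\}$ we have $S\ge B^2/(4\lambda)\ge2Bl/\lambda$ for large $B$. Comparison now gives
$$h\ge\theta M\big(e^{-S}-e^{-2Bl/\lambda}\big)\quad\text{in }\mathcal D .$$
The point $X_0=0$ has $|\xi|=l$ and $s=l/B$, and there $S\le Bl/\lambda+C\sqrt B\log B$. For large $B$, this proves (8) with $H_0=\exp(Bl/\lambda+C'\sqrt B\log B)$. ∎

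*Proof of Theorem 1.* Translation by $Z$ and linear combinations preserve the homogeneous problem. Put $R'=R/k\ge\rho$. For $0\le j<k$, the function $D^ju$ is a solution near $Q_{R-jR'}(X)$. Apply Propositions 5 and 7 on $Q_{R'}(Y)$ for each $Y\in Q_{R-(j+1)R'}(X)$. This gives
$$\sup_{Q_{R-(j+1)R'}(X)}|D^{j+1}u|\le\Big(\frac{2^{13}\rho H}{R'}\Big)^{1/2}\sup_{Q_{R-jR'}(X)}|D^ju| .$$
Combining these $k$ inequalities yields (2) with $K=2^{13}\rho H$. After enlarging $C$, this has the form (3). ∎

## 4. The Liouville theorems

If $u$ solves (1), then $Du$ solves the homogeneous problem. We also use Pólya's theorem: *an entire function of exponential type zero that is bounded on $\mathbb Z$ is constant* [Bo, Chapter 10].

*Proof of Theorem 2.* The function $Du$ is subexponential. Apply (2) to it with $R=k/\varepsilon$, where $0<\varepsilon\le1/\rho$:
$$|D^{k+1}u(X)|\le M'_\varepsilon\,e^{\varepsilon|X|}\big(e^{\sqrt2}\sqrt{K\varepsilon}\big)^k .$$
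Since $\varepsilon$ is arbitrary, $|D^ku(X)|\le C_{X,\eta}\,\eta^k$ for every $\eta\in(0,1)$. Define
$$F_X(\zeta)=\sum_{k\ge0}\binom\zeta kD^ku(X),\qquad\zeta\in\mathbb C .$$
We have $|\binom\zeta k|\le|\zeta|(|\zeta|+1)\cdots(|\zeta|+k-1)/k!$. So the series converges locally uniformly, and
$$|F_X(\zeta)|\le C_{X,\eta}(1-\eta)^{-|\zeta|}.$$
Thus $F_X$ is entire of exponential type zero. Pascal's rule gives $F_X(\zeta+1)=F_{X+Z}(\zeta)$. Hence $F_X(n)=F_{X+nZ}(0)=u(X+nZ)$ for all $n\in\mathbb Z$.

Suppose $F_X(n)=o(|n|^{m+1})$. Let $p$ be the Taylor polynomial of $F_X$ at $0$ of order $m$. The entire function $(F_X-p)/\zeta^{m+1}$ has type zero and tends to $0$ along $\mathbb Z$. By Pólya's theorem it vanishes, so $F_X=p$. ∎

*Proof of Theorem 3(i).* Take $\beta_*=C^{-1/2}$, with $C$ as in (3). Under either hypothesis, (3) provides $\sigma>0$, independent of $X$, such that one can take $K\le R^{1-\sigma}$ on $Q_R(X)$ for all large $R$.

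Suppose $|u|\le M(1+|X|)^p$, and fix an integer $k>2p/\sigma$. By (2),
$$|D^{k+1}u(X)|\le C_{X,k}\,R^{p-k\sigma/2}\to0\quad\text{as }R\to\infty .$$
Hence $D^{k+1}u\equiv0$, and $n\mapsto u(X+nZ)$ is a polynomial. ∎

We also obtain an Avellaneda–Lin representation for any number of periods, and an extension of Rossi's Liouville property [R, Corollary 1.2].

**Corollary 8.** Let $b$ be bounded and let $Z_1,\dots,Z_q$ be linearly independent periods. Choose a linear map $\ell:\mathbb R^{N+1}\to\mathbb R^q$ with $\ell(Z_i)=e_i$.

(a) Let $u$ be a subexponential solution of (1) with $u(X+\sum n_iZ_i)=o(|n|^{m+1})$ for each $X$. Then
$$u(X)=\sum_{|I|\le m}p_I(X)\,\ell(X)^I,$$
where each $p_I$ is continuous and has the periods $Z_1,\dots,Z_q$.

(b) Let $G=\mathbb R^N$ and $q=N+1$. The space $V_m$ of solutions of $Pu=0$ with $u=o(|X|^{m+1})$ has dimension at most $\binom{N+m}N$. It is trivial unless $c=0$ a.e.

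The heat operator attains the bound in (b).

*Proof.* (a) By Theorem 2, $F_X(n)=u(X+\sum n_iZ_i)$ is a polynomial of degree at most $m$ in each variable separately. So it is a polynomial, and its growth forces total degree at most $m$. By interpolation, its coefficients are continuous in $X$. The polynomial
$$F_X(\zeta-\ell(X))=\sum_{|I|\le m} p_I(X)\zeta^I$$
is unchanged when $X$ is replaced by $X+Z_i$. Now put $\zeta=\ell(X)$.

(b) Every periodic solution $u$ is constant. Indeed, if $u\not\equiv0$, we may assume that it has a positive maximum at some $(x_0,t_0)$. Apply Lemma 6, with small $r$, to $h=\max u-u^+$, as justified in Step 1 above. This shows $h=0$ for $t\le t_0-1$, hence everywhere by periodicity.

For $u\in V_j$ and $|I|=j$, the mixed difference $D^Iu=I!\,p_I$ is a periodic solution, hence constant. So the leading part $\pi_ju=\sum_{|I|=j}p_I\ell^I$ is a homogeneous polynomial, and $\ker\pi_j=V_{j-1}$, with $V_{-1}=\{0\}$. If $c\not\equiv0$, all these constants vanish and $V_m=\{0\}$.

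Let $c=0$. Then $t\notin\pi_1V_1$. Otherwise a periodic function $p$ would satisfy $P_0p=-1$. The argument above, with $h=\max p-p$, would make $p$ constant, which is absurd. So some vector $e\ne0$ is annihilated by all the linear forms in $\pi_1V_1$.

For $u\in V_j$ and $|I|=j-1$, we have $\pi_1D^Iu=\partial_Z^I\pi_ju$, where the derivatives are taken along the $Z_i$. Hence $\partial_e\pi_ju=0$. All leading parts are therefore polynomials in the same $N$ variables. Summing over $j\le m$ gives the bound. ∎

## 5. Sharpness of the drift conditions

**Lemma 9.** Let $P=\partial_t-\Delta-b\cdot\nabla$, with $b$ smooth and $Z$-periodic. Let $U$ be an open set with $U\cap(U+Z)=\emptyset$. Suppose that $w\ge0$ is smooth on $\overline U$, and that
$$Pw\ge0\ \text{ in }U,\qquad w\ge1\ \text{ on }\partial U,\qquad\inf_Uw<\tfrac12 .$$
Then $Pu=0$ has an entire solution $0\le u\le1$ that is not $Z$-periodic. If $b,U,w$ are time-independent, $u$ can be chosen time-independent.

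*Proof.* Let $\bar w=\min(w,1)$ in $U$ and $\bar w=1$ elsewhere. This function is continuous. Solve $Pu_j=0$ in $\{|x|<j\}\times(-j,j)$ with parabolic boundary data $\bar w$. In the time-independent case, solve the elliptic problem in $\{|x|<j\}$ instead.

The maximum principle gives $0\le u_j\le1$, then $u_j\le w$ in $U$ and $1-u_j\le w(\cdot-Z)$ in $U+Z$. By interior estimates, a subsequence converges to an entire solution $u$. If $w(X)<1/2$, then $u(X)<1/2<u(X+Z)$. ∎

By rotating, scaling and adding dummy variables, it suffices to treat $\lambda=1$ and period length $1$ in the lowest dimension.

*Proof of Theorem 3(ii).* Use coordinates $(x,y)\in\mathbb R^2$. Let $B(y)$ be smooth and positive, constant for $y\le0$, with
$$B(y)=2\log y+10\log\log y\quad\text{for }y\ge3 .$$
Let $\chi$ be smooth, odd and nondecreasing, with $\chi=1$ on $[1,\infty)$. Set
$$b=\big(-B\,\chi(B\sin2\pi x),\ 1\big),\qquad\mathcal L=\Delta+b\cdot\nabla .$$
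Then $b$ is $1$-periodic in $x$, and $\limsup|b|/\log|(x,y)|=2$. For large $y_0$, put $\kappa=B-1$ and
$$U=\Big\{y>y_0,\ |x|<\frac12-\frac1B\Big\},\qquad w_1=2e^{1-\kappa/2}\cosh\kappa x,\qquad w_2=\frac{\log y_0}{\log y}.$$
On the sides of $U$ we have $w_1\ge e^{1-\kappa/B}\ge1$, and on its bottom $w_2=1$. Since $\kappa',\kappa''=O(1/y)$, we have $|\partial_yw_1|+|\partial_y^2w_1|\le w_1$ in $U$.

At points of $U$ with $|x|\ge1/B$, we have $|\sin2\pi x|\ge4/B$, so $b_1=-B\operatorname{sgn}x$. There,
$$\partial_x^2w_1+b_1\partial_xw_1=-\kappa w_1+2B\kappa\,e^{1-\kappa/2-\kappa|x|}.$$
Where $|x|\le1/B$, every term of $\mathcal Lw_1$ is $O(B^2e^{-B/2})$. Thus, throughout $U$, with constants independent of $y_0$,
$$\mathcal Lw_1\le CB^2e^{-B/2}\le\frac{C'}{y\log^3y},\qquad\mathcal Lw_2\le-\frac{\log y_0}{2y\log^2y}.$$
For large $y_0$, the sum $w=w_1+w_2$ satisfies $\mathcal Lw\le0$. Also $w(0,y)\to0$ as $y\to\infty$. Lemma 9 applies to $U\times\mathbb R$. ∎

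*Proof of Theorem 3(iii).* Let $N=1$, with space variable $y$. Let $V(y)$ be smooth and positive, constant for $y\le0$, and equal to $8\sqrt{\log y}$ for $y\ge2$. Put
$$\xi=t+\int_0^y\frac{dy'}{V(y')},\qquad b=V\Big(1-\frac12\sin2\pi\xi\Big),\qquad U=\Big\{y>y_0,\ |\xi|<\frac14\Big\}.$$
Then $b$ is $1$-periodic in $t$, and $U$ is disjoint from its translate by one period. For a function $w=E(\xi,y)$, the chain rule gives
$$-Pw=V^{-2}E_{\xi\xi}-\tfrac12\sin(2\pi\xi)E_\xi+\big[bE_y+E_{yy}+2V^{-1}E_{\xi y}-V'V^{-2}E_\xi\big].$$
Take $w_1=E=y^{-2}e^{\kappa\xi^2}$, where $\kappa=32\log y=V^2/2$. Then $w_1=1$ on $|\xi|=1/4$.

Since $\xi\sin2\pi\xi\ge4\xi^2$ in $U$, the first two terms add up to at most $(1-2\kappa\xi^2)E$. The bracket is $O(y^{-1}\log y)E$, so it is at most $E$ for large $y_0$. Using $(1-s)e^s\le1$, we obtain
$$-Pw_1\le2(1-\kappa\xi^2)E\le2y^{-2}.$$
Since $b\ge V/2$, the function $w_2=(y_0/y)^{1/2}$ satisfies $-Pw_2\le-y^{-3/2}$ in $U$ for large $y_0$. So $w=w_1+w_2$ satisfies $Pw\ge0$ in $U$ and $w\ge1$ on $\partial U$. It tends to $0$ along $\xi=0$ as $y\to\infty$. Lemma 9 applies. ∎

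## 6. Proof of Theorem 4

### The positive statement

It suffices to prove the two-point property, with uniform constants, for solutions $v$ of the homogeneous Robin problem. The proofs of (2) and of Theorem 2 then apply unchanged. Assume (6), with $\rho,H$ to be chosen, and put $h=v(X_0)+\delta-v^+$.

*Step 1: moving away from the boundary.* We find uniform constants $\rho_1,C_1$ and a point $X_1\in Q_{\rho_1}(X_0)$ such that
$$d(x_1)\ge r_0,\qquad h(X_1)\le C_1\delta .$$
If $d(x_0)\ge r_0$, take $X_1=X_0$. Otherwise, on $\{d\le r_0\}$ define
$$\Theta=e^{\gamma d(x)}-\varepsilon\Big(\sqrt{1+|x-x_0|^2}-1+t_0-t\Big).$$
Recall that $|\nabla d|=1$, that $\nabla d=-\nu$ on $\partial G$, and that $b$ and $\nabla^2d$ are bounded. So we can choose $\gamma$ large and then $\varepsilon>0$ small, independently of $X_0$, such that
$$P_0\Theta\le-1,\qquad\beta\cdot\nabla\Theta<0\ \text{ on }\partial\Omega .$$
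Put $C_1=e^{\gamma r_0}$ and $\rho_1=2+C_1/\varepsilon$, and require $\rho\ge\rho_1$ and $H\ge C_1$.

Let $X_1$ maximize $v+\delta\Theta$ on $Q_{\rho_1}(X_0)\cap\{d\le r_0\}$. Since $\Theta(X_0)\ge1$,
$$v(X_1)+\delta\Theta(X_1)\ge v(X_0)+\delta .$$
As $\Theta\le C_1$, this gives $v(X_1)>0$ and $h(X_1)\le C_1\delta$. By (6) it also gives $\Theta(X_1)\ge0$, so $|x_1-x_0|<\rho_1$ and $t_0-t_1<\rho_1$.

If $d(x_1)=0$, the derivative of $v+\delta\Theta$ at $X_1$ in the inward direction $-\beta$ equals $\alpha v-\delta\beta\cdot\nabla\Theta>0$. This contradicts maximality.

If $0<d(x_1)<r_0$, then $P_0(v+\delta\Theta)\le cv-\delta\le-\delta$ near $X_1$. For small $\eta>0$, the function
$$v+\delta\Theta-\eta\big(|x-x_1|^2+t_1-t\big)$$
is a subsolution on a small cylinder $\overline{\mathcal C_r(X_1)}$. It is strictly larger at $X_1$ than on the parabolic boundary, contradicting the comparison principle.

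Hence $d(x_1)=r_0$.

*Step 2: chaining.* The map $x\mapsto x+(r_0-d(x))^+\nabla d(x)$ retracts $G$ onto $\{d\ge r_0\}$. It is locally Lipschitz with a uniform constant. By (5), the points $x_1$ and $x_1+z$ are therefore joined within $\{d\ge r_0\}$ by a curve of length at most a uniform constant $L_0\ge1+|Z|$.

Take $\rho=\rho_1+L_0+2$ and $W=X_1-(0,1)$. Fix $r\le\min(r_*,r_0/8)$ with $r\sup|b|\le1$. Inside $\Omega$, the function $h$ is a limit of supersolutions, as in Step 1 of Proposition 7. If $h$ is $M$-large at $W$ or at $W+Z$, Lemma 6 gives
$$C_1\delta\ge h(X_1)\ge e^{-C/r^2}M .$$
This is (8) with a uniform $H_0\ge C_1$. Step 2 of Proposition 7 now yields the two-point property.

### The counterexample

Let $E\subset\{y>-1\}\subset\mathbb R^2$ be a smooth closed convex set with $E\cap\{y\ge0\}=[\frac14,\frac34]\times[0,\infty)$. Put
$$G=\mathbb R^2\setminus\bigcup_{n\in\mathbb Z}\big(E+(n,0)\big).$$
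This comb is connected, uniformly smooth and $1$-periodic in $x$. Its teeth are $T_n=(n-\frac14,n+\frac14)\times(0,\infty)$. Consider
$$\Delta u+\partial_yu=0\ \text{ in }G,\qquad\partial_\nu u=0\ \text{ on }\partial G. \tag{9}$$

For $j\ge2$, let $G_j=G\cap\{|x|<j+\frac12,\ |y|<j\}$. Let $u_j$ minimize $\int_{G_j}e^y|\nabla u|^2$ among $H^1$ functions whose trace on $\{y=j\}$ is $1$ in $T_0$ and $0$ in the other teeth. By truncation, $0\le u_j\le1$.

Let $A_n(y)$ be the average of $u_j$ over the cross-section of $T_n$ at height $y$. Testing with functions of $y$ supported in one tooth gives $(e^yA_n')'=0$ on $(0,j)$. Since $A_0(j)=1$, $A_1(j)=0$ and $0\le A_n\le1$, it follows that
$$A_0(y)\ge1-e^{-y},\qquad A_1(y)\le e^{-y}.$$
By local estimates up to the boundary, a subsequence of $u_j$ converges to a smooth solution $0\le u\le1$ of (9) that satisfies the same two inequalities. This solution is not $1$-periodic in $x$. ∎
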